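\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\WW}{\overline{W}{}}
\newcommand{\ZE}{\mathit{ZE}}

\begin{document}

\title[Miller's Cohen--Macaulay criterion]
  {Miller's Cohen--Macaulay criterion via graded pieces of the Ishida
  complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Miller proved that the quotient of a normal semigroup ring $k[Q]$ by a
radical monomial ideal is Cohen--Macaulay exactly when it has a
\textbf{linear irreducible resolution}, and that the Zeeman spectral
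sequence then supplies a minimal one.  This paper gives a short proof of
the complete theorem.  The algebra reduces to two observations about the
Ishida complex of a monomial quotient: its pieces in degrees from $-Q$
depend only on the radical of the ideal, and for a radical ideal, its
piece in any degree is unchanged when that degree is multiplied by a
positive integer.  Canonical modules, duality, and the structure theory
of irreducible resolutions are not needed.  Hochster's theorem that
$k[Q]$ is Cohen--Macaulay, an ingredient of the earlier proofs, comes out
as a special case.
\vskip 1ex
\noindent
\textit{2020 AMS Classification:} 13C14, 13D02, 13D45 (primary) 13F55,
14M25 (secondary)
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $k$ and an affine semigroup $Q$ that generates the group
$\ZZ^d$ and has no nonzero units.  Suppose that $Q$ is normal, so that $Q
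= \ZZ^d \cap \RR_{\geq 0}Q$.  A nonempty set $\Delta$ of faces of $Q$ is
a \textbf{polyhedral complex} if it is closed under passing to smaller
faces.  The monomials lying on no face in $\Delta$ span an ideal
$I_\Delta \subset k[Q]$, and every proper radical monomial ideal has this
form.  Miller \cite[Theorem~4.2]{Mil} gave four conditions equivalent to
the Cohen--Macaulay property of $k[Q]/I_\Delta$.  They involve the
cohomology of $\Delta$ near its faces, the Zeeman spectral sequence, and
irreducible resolutions.

We reprove that result, stated here as Theorem~\ref{t:cm}, in three
steps:
\begin{itemize}
\item
Compute local cohomology of monomial quotients one degree at a time.

\item
Deduce a lower bound on the number of summands in an arbitrary
irreducible resolution of $k[Q]/I_\Delta$.

\item
Check that the Zeeman spectral sequence attains the bound when $\Delta$
is Cohen--Macaulay.
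\end{itemize}

The obstacle to a direct argument is that the quotient of $k[Q]$ by an
irreducible monomial ideal need not be Cohen--Macaulay
\cite[Example~2.5]{YanNotes}, so one cannot simply chase depth along a
linear resolution.  The proofs of Miller and of Yanagawa
\cite{YanSheaves,YanNotes} get around this by passing to a minimal
resolution, showing that only prime ideals occur in it, and applying
Hochster's theorem \cite{Hoc} and duality.

Our way around it is to look only at degrees in $-Q$.  There, local
cohomology cannot tell a monomial ideal from its radical
(Lemma~\ref{l:neg}), and a single well-chosen degree counts the summands
attached to a given face.  The resulting inequality
(Proposition~\ref{p:bound}) shows both that a linear resolution forces
$\Delta$ to be Cohen--Macaulay and that the Zeeman resolution is minimal.
The degrees outside $-Q$ matter only for $k[Q]/I_\Delta$ itself.  They
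contribute nothing, because a class in one of them would reappear in all
of its positive multiples, which an artinian module does not allow
(Lemma~\ref{l:vanish}).

The exactness argument in the third step is Miller's, and we give it in
full.  No result of \cite{Mil} is assumed.  Section~\ref{sec:further}
compares the proofs and records where the other ideas come from.

\subsection*{Notational conventions}
Modules are $\ZZ^d$-graded and maps preserve degree.  The ideal $\mm
\subset k[Q]$ is spanned by the monomials $\xx^a$ with $a \neq 0$.  The
monomial prime ideals are the ideals $P_F$ spanned by the monomials off a
face $F$, and we write $k[F] = k[Q]/P_F$.  The dimension of a face is
that of the cone it spans.  Thus $k[F]$ has Krull dimension $\dim F$, and
$k[Q]/I_\Delta$ has Krull dimension $\dim \Delta = \max_{F \in \Delta}
\dim F$.  An element $a \in Q$ is \textbf{interior} to the smallest face
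containing it.  Every face has interior elements.

Fix an incidence function $\varepsilon$ on the faces of $Q$
\cite[Section~6.2]{BH}, and write $F \lessdot F'$ when $F$ is a facet of
$F'$.  For a set $\Sigma$ of faces, let $C^\bullet(\Sigma)$ be the
$k$-vector space with basis $\Sigma$, with $F$ in cohomological degree
$\dim F$, equipped with the map
$$
  F\ \mapsto \sum_{F \lessdot F' \in \Sigma} \varepsilon(F,F')\, F'.
$$
This is a cochain complex for each set $\Sigma$ used below.  For any face
$G$ of $Q$, put
$$
  \Delta_G = \{F \in \Delta \mid F \supseteq G\}
  \qquad\text{and}\qquad
  H^p_G(\Delta) = H^p\bigl(C^\bullet(\Delta_G)\bigr).
$$
The space $H^p_G(\Delta)$ is zero unless $G \in \Delta$ and $\dim G \leq
p \leq \dim \Delta$.

Let $[G,F]$ be the set of faces containing $G$ and contained in $F$.
When $G \subsetneq F$, this is the face lattice of a nonempty polytope,
whose augmented cellular cochain complex is $C^\bullet([G,F])$ up to a
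shift and signs of basis vectors.  Since polytopes are contractible,
\begin{equation}\label{eq:interval}
  H^p\bigl(C^\bullet([G,F])\bigr) =
  \begin{cases}
    k & \text{if $G = F$ and $p = \dim G$,}\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}

Two general properties of local cohomology will be used
\cite[Sections~3.5 and~3.6]{BH}.  For a finitely generated module $M$,
each $H^p_\mm(M)$ is artinian, and $M$ is Cohen--Macaulay if and only if
$H^p_\mm(M) = 0$ for all $p < \dim M$.

\section{Local cohomology of monomial quotients}
\label{sec:local}

Write $M[\xx^{-F}]$ for the localization of a module $M$ at the monomials
on a face $F$.  The \textbf{Ishida complex} $L^\bullet(M)$ has terms
$$
  L^p(M) = \bigoplus_{\dim F = p} M[\xx^{-F}],
$$
and its differential consists of the localization maps for $F \lessdot
F'$, multiplied by $\varepsilon(F,F')$.  This polyhedral version of the
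\v{C}ech complex computes local cohomology: $H^p(L^\bullet(M)) \cong
H^p_\mm(M)$ as graded modules, for every $M$ and $p$ \cite{Ish},
\cite[Theorem~6.2.5]{BH}.

\begin{remark}
We recall the standard proof of this isomorphism, to make clear that it
involves neither normality nor the Cohen--Macaulay property.  The functor
$L^\bullet$ is exact.  Its zeroth cohomology is $H^0_\mm$, because the
nonconstant monomials on the rays of $Q$ generate an ideal with radical
$\mm$.  On an indecomposable injective $E$ with associated prime $P_F$,
the monomials on $F$ act bijectively and the others act locally
nilpotently.  So $L^\bullet(E) = C^\bullet([\{0\},F]) \otimes_k E$, which
has no higher cohomology by~\eqref{eq:interval}.  Hence the $H^p
L^\bullet$ are the derived functors of $H^0_\mm$.
\end{remark}

Now let $M = k[Q]/J$ for a monomial ideal $J$, and let $b \in \ZZ^d$.
The ring $M[\xx^{-F}]$ is a quotient of $k[Q-F]$, so its piece of degree
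$b$ is spanned by $\xx^b$ if $b \in Q - F$, and is zero otherwise.
Therefore
\begin{equation}\label{eq:piece}
  H^p_\mm(k[Q]/J)_b\ \cong\ H^p\bigl(C^\bullet(\Sigma(J,b))\bigr),
\end{equation}
where
$$
  \Sigma(J,b) = \bigl\{F \bigm| b \in Q - F \text{ and } \xx^b \neq 0
  \text{ in } (k[Q]/J)[\xx^{-F}]\bigr\}.
$$

\begin{lemma}\label{l:neg}
Let $J$ be a monomial ideal with radical $I_\Delta$.  If $a \in Q$ is
interior to the face $G$, then $H^p_\mm(k[Q]/J)_{-a} \cong
H^p_G(\Delta)$ for all $p$.
\end{lemma}
\begin{proof}
We check that $\Sigma(J,-a) = \Delta_G$.  The condition $-a \in Q - F$
says that $a + c \in F$ for some $c \in Q$.  As $F$ is a face, this is
equivalent to $a \in F$, and hence to $G \subseteq F$.  When it holds,
$\xx^{-a}$ is a unit of $(k[Q]/J)[\xx^{-F}]$, so it is nonzero exactly
when that ring is nonzero.  This happens if and only if no monomial on
$F$ lies in $J$, or equivalently in $\sqrt{J} = I_\Delta$; that is, if
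and only if $F \in \Delta$.
\end{proof}

The next lemma is the only place where normality is used.

\begin{lemma}\label{l:vanish}
If $b \notin -Q$, then $H^p_\mm(k[Q]/I_\Delta)_b = 0$ for all $p$.
\end{lemma}
\begin{proof}
Set $H = H^p_\mm(k[Q]/I_\Delta)$ and let $m \geq 1$ be an integer.  If
$mb + f \in Q$ with $f \in F$, then $m(b+f) \in Q$, and normality gives
$b + f \in Q$.  So $b \in Q - F$ if and only if $mb \in Q - F$.  When
both hold, $\xx^b$ vanishes in the reduced ring
$(k[Q]/I_\Delta)[\xx^{-F}]$ if and only if its power $\xx^{mb}$ does.
Thus $\Sigma(I_\Delta,b) = \Sigma(I_\Delta,mb)$, and $H_b \cong H_{mb}$
by~\eqref{eq:piece}.

Since $-b$ lies outside the cone $\RR_{\geq 0}Q$, some linear functional
$\tau$ is nonnegative on $Q$ and has $\tau(b) > 0$.  The submodules
$\bigoplus_{\tau(c) \geq t} H_c$ for $t \in \NN$ form a descending chain
with zero intersection.  They are eventually zero because $H$ is
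artinian.  Hence $H_{mb} = 0$ for large $m$.
\end{proof}

\section{Summands of irreducible resolutions}
\label{sec:irr}

A proper ideal is \textbf{irreducible} if it is not the intersection of
two strictly larger ideals.  Prime ideals are irreducible, and
irreducible ideals in a noetherian ring are primary.  In particular, the
radical of an irreducible monomial ideal is $P_F$ for some face $F$.

\begin{defn}[{\cite[Definition~2.1]{Mil}}]\label{d:irr}
Consider an exact sequence
$$
  0 \to M \to \WW^0 \to \WW^1 \to \cdots
$$
of graded modules.  It is an \textbf{irreducible resolution} of $M$ if
each $\WW^i$ is a direct sum of some number $\mu_i$ of modules $k[Q]/W$,
with the $W$ irreducible monomial ideals.  It is \textbf{linear} if every
summand of $\WW^i$ has dimension $\dim M - i$.  It is \textbf{minimal} if
no irreducible resolution of $M$ has a smaller $\mu_i$ for any~$i$.
\end{defn}

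Let $\mu_i(G)$ count the summands $k[Q]/W$ of $\WW^i$ with $\sqrt{W} =
P_G$.  These summands have dimension $\dim G$, and $\mu_i = \sum_G
\mu_i(G)$.

\begin{prop}\label{p:bound}
In any irreducible resolution of $k[Q]/I_\Delta$,
$$
  \mu_i(G)\ \geq\ \dim_k H^{i + \dim G}_G(\Delta)
$$
for all faces $G$ and all $i \geq 0$.
\end{prop}
\begin{proof}
Choose $a$ interior to $G$, and set $h^p(N) = \dim_k H^p_\mm(N)_{-a}$ for
any module $N$.  If $\sqrt{W} = P_F$, then Lemma~\ref{l:neg}, applied to
the complex of all faces of $F$, identifies $H^p_\mm(k[Q]/W)_{-a}$ with
$H^p(C^\bullet([G,F]))$.  By~\eqref{eq:interval}, it follows that
$h^p(\WW^j)$ equals $\mu_j(G)$ for $p = \dim G$ and is zero for all
other~$p$.

Break the resolution into short exact sequences $0 \to Z^j \to \WW^j \to
Z^{j+1} \to 0$, starting from $Z^0 = k[Q]/I_\Delta$.  The long exact
sequences give $h^p(Z^j) \leq h^p(\WW^j) + h^{p-1}(Z^{j+1})$.  Iterating
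until the superscript of $h$ is negative, we find
$$
  h^p(k[Q]/I_\Delta)\ \leq\ \sum_{j=0}^p h^{p-j}(\WW^j).
$$
For $p = i + \dim G$, the right side is $\mu_i(G)$, and the left side is
$\dim_k H^p_G(\Delta)$ by Lemma~\ref{l:neg}.
\end{proof}

\section{Zeeman double complex}
\label{sec:zeeman}

The following construction is Miller's graded form \cite[Section~3]{Mil}
of a double complex of Zeeman \cite{Zee}.  Write $e_G$ for the generator
$1$ of $k[G]$.

\begin{defn}\label{d:zeeman}
The \textbf{Zeeman double complex} $D(\Delta)$ has one summand $kF
\otimes_k k[G] \cong k[G]$, placed at $(p,q) = (\dim F, -\dim G)$, for
each pair $G \subseteq F$ of faces in $\Delta$.  Its horizontal and
vertical differentials are the anticommuting $k[Q]$-linear maps
\begin{align*}
  \delta(F \otimes e_G) &= (-1)^{\dim G} \sum_{F \lessdot F' \in \Delta}
    \varepsilon(F,F')\, F' \otimes e_G,\\
  \partial(F \otimes e_G) &= \sum_{G' \lessdot G}
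    \varepsilon(G',G)\, F \otimes e_{G'}.
\end{align*}
The \textbf{$\ZZ^d$-graded Zeeman spectral sequence} $\ZZ
E^\bullet(\Delta)$ is the one whose first page is the cohomology of
$\delta$, with differential induced by $\partial$.  Its piece of degree
$0 \in \ZZ^d$ is the \textbf{ordinary Zeeman spectral sequence}
$\ZE^\bullet(\Delta)$.
\end{defn}

The summands with a fixed $G$ form the horizontal complex
$C^\bullet(\Delta_G) \otimes_k k[G]$, up to sign.  Hence
\begin{equation}\label{eq:E1}
  \ZZ E^1_{pq}(\Delta) = \bigoplus_{\dim G = -q} H^p_G(\Delta) \otimes_k
  k[G].
\end{equation}

\begin{lemma}\label{l:tot}
The total complex of $D(\Delta)$ has cohomology only in total degree $p +
q = 0$, and this cohomology has the same $\ZZ^d$-graded Hilbert function
as $k[Q]/I_\Delta$.
\end{lemma}
\begin{proof}
Both $D(\Delta)_a$ and $(k[Q]/I_\Delta)_a$ vanish unless $a$ is interior
to some face $A \in \Delta$.  In that case $(k[Q]/I_\Delta)_a = k$, and
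$D(\Delta)_a$ has basis $F \otimes \xx^a e_G$ for $A \subseteq G
\subseteq F \in \Delta$.  The basis vectors with a fixed $F$ span a
vertical complex dual to $C^\bullet([A,F])$.  By~\eqref{eq:interval}, the
entire vertical cohomology of $D(\Delta)_a$ is therefore spanned by $A
\otimes \xx^a e_A$, which has total degree $0$.  So the total cohomology
of $D(\Delta)_a$ is a single copy of $k$ in that degree.
\end{proof}

\section{The Cohen--Macaulay criterion}
\label{sec:cm}

\begin{defn}\label{d:cm}
Call $\Delta$ \textbf{Cohen--Macaulay over $k$} when $H^p_G(\Delta) = 0$
for every $G \in \Delta$ and every $p < \dim \Delta$.
\end{defn}

\begin{thm}[Miller]\label{t:cm}
For $I = I_\Delta$ and $n = \dim \Delta$, these five conditions are
equivalent.
\begin{enumerate}
\item\label{top}
The complex $\Delta$ is Cohen--Macaulay over $k$.

\item\label{ordinary}
$\ZE^1_{pq}(\Delta) = 0$ whenever $p \neq n$.

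\item\label{page}
The page $\ZZ E^1(\Delta)$, graded by $p+q$, is an irreducible resolution
of $k[Q]/I$ that is both minimal and linear.

\item\label{linear}
Some irreducible resolution of $k[Q]/I$ is linear.

\item\label{ring}
The ring $k[Q]/I$ is Cohen--Macaulay.
\end{enumerate}
\end{thm}
\begin{proof}
\ref{top} $\Leftrightarrow$ \ref{ordinary}: Take the piece of degree $0$
in~\eqref{eq:E1}.

\ref{top} $\Rightarrow$ \ref{page}: By~\eqref{eq:E1}, the page $\ZZ
E^1(\Delta)$ is the single column $K^\bullet$ with
$$
  K^i = \bigoplus_{\dim G = n-i} H^n_G(\Delta) \otimes_k k[G].
$$
Its cohomology is therefore that of the total complex.  By
Lemma~\ref{l:tot}, $K^\bullet$ is exact in positive degrees, and
$\ker(K^0 \to K^1)$ has the Hilbert function of $k[Q]/I$.

A maximal face $F \in \Delta$ has $H^{\dim F}_F(\Delta) = kF \neq 0$, so
all maximal faces have dimension $n$.  Consequently the element $z =
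\sum_{\dim F = n} F \otimes e_F$ of $K^0$ has annihilator $\bigcap_{\dim
F = n} P_F = I$; here and in the next display, faces range over $\Delta$.
In $D(\Delta)$ we have
$$
  \partial z\ = \sum_{\dim F = n}\ \sum_{G \lessdot F} \varepsilon(G,F)\,
  F \otimes e_G\ =\ \pm\,\delta\Bigl(\sum_{\dim G = n-1} G \otimes
  e_G\Bigr),
$$
so $z$ maps to zero in $K^1$.  Thus $z$ generates a copy of $k[Q]/I$
inside the kernel, and the Hilbert function shows that this is the whole
kernel.  Hence $K^\bullet$ is a linear irreducible resolution of
$k[Q]/I$.  It is minimal because it attains every bound in
Proposition~\ref{p:bound}.

\ref{page} $\Rightarrow$ \ref{linear}: Immediate.

\ref{linear} $\Rightarrow$ \ref{top}: Suppose $H^p_G(\Delta) \neq 0$, and
set $i = p - \dim G \geq 0$.  Proposition~\ref{p:bound} forces a summand
of dimension $\dim G$ in the term $\WW^i$ of the linear resolution.  So
$\dim G = n - i$, which says that $p = n$.

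\ref{top} $\Leftrightarrow$ \ref{ring}: By Lemmas~\ref{l:neg}
and~\ref{l:vanish}, $H^p_\mm(k[Q]/I)$ vanishes if and only if
$H^p_G(\Delta)$ vanishes for all $G$.  Apply this to each $p < n$.
\end{proof}

\begin{remark}
Under the conditions of the theorem, every minimal irreducible resolution
of $k[Q]/I$ is linear.  Indeed, it has the same numbers $\mu_i$ as
$K^\bullet$, so it too has equality throughout
Proposition~\ref{p:bound}.
\end{remark}

Taking $Q = \NN^d$ in \ref{top} $\Leftrightarrow$ \ref{ring} gives
Reisner's criterion \cite{Rei}.  Taking $I = 0$ instead gives the
following, which was not used above.

\begin{cor}[Hochster]\label{c:hochster}
The normal semigroup ring $k[Q]$ is Cohen--Macaulay.
\end{cor}
\begin{proof}
If $\Delta$ consists of all faces of $Q$, then $\Delta_G = [G,Q]$.
By~\eqref{eq:interval}, $H^p_G(\Delta)$ is zero unless $G = Q$ and $p =
d$.
\end{proof}

\section{Remarks and earlier work}
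\label{sec:further}

Miller's proof runs through the cycle \ref{top} $\Rightarrow$ \ref{page}
$\Rightarrow$ \ref{linear} $\Rightarrow$ \ref{ring} $\Rightarrow$
\ref{top}.  Lemma~\ref{l:tot} and the cocycle $z$ are taken from it.  For
\ref{linear} $\Rightarrow$ \ref{ring}, it needs a resolution with reduced
summands, which comes from the structure theory of irreducible
resolutions \cite[Theorem~2.4 and Corollary~3.5]{Mil}, and it needs
Hochster's theorem for those summands.  For \ref{ring} $\Rightarrow$
\ref{top}, it uses the minimal injective resolution of the canonical
module.  Lemmas~\ref{l:neg} and~\ref{l:vanish} and
Proposition~\ref{p:bound} replace all of this.  Miller's separate theorem
on the existence and uniqueness of minimal irreducible resolutions for
general modules is neither used nor reproved here.  For $Q = \NN^d$, he
explains how Alexander duality turns the criterion into the theorem of
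Eagon and Reiner \cite{ER}.

The closest relative of Proposition~\ref{p:bound} is Yanagawa's formula
for the multiplicities in the minimal irreducible resolution of a
squarefree module $M$ in terms of $\operatorname{Ext}(M,\omega_{k[Q]})$;
see \cite[Theorem~4.15]{YanSheaves} and \cite[Section~3]{YanNotes}.  By
local duality, it says that our bound is always attained.  That formula
is stronger, and it yields \ref{linear} $\Leftrightarrow$ \ref{ring} for
all squarefree modules, but it rests on their injective and duality
theory.  The point here is that the inequality suffices, and that it can
be proved for an arbitrary resolution without simplifying that resolution
first.

The formula for $H^p_\mm(k[Q]/I_\Delta)$ given by Lemmas~\ref{l:neg}
and~\ref{l:vanish} is known, more generally for toric face rings, from
Brun, Bruns, and R\"omer \cite{BBR}.  Ichim and R\"omer \cite{IR} derived
it from a complex of Ishida type.  The calculation in Lemma~\ref{l:neg}
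is close to one that Bruns, Li, and R\"omer make for $k[Q]$ in
\cite[Section~4]{BLR}.  Its consequence that Cohen--Macaulayness passes
from a monomial ideal to the radical appears in \cite{HTT} for polynomial
rings and in \cite[Section~6]{YanNotes} for normal semigroup rings.

The vanishing in Lemma~\ref{l:vanish} also appears in
\cite[Section~4]{BLR}, where it is deduced from the canonical module by a
Mayer--Vietoris induction.  The idea behind our proof, pushing a class to
high multiples of its degree, is the Frobenius argument of Hochster and
Roberts \cite{HR}.  Its characteristic-free form, by multiplication maps,
was developed for toric varieties and their unions of orbit closures by
Fujino \cite{Fuj,FujPoly}.  On the Ishida complex it becomes the equality
of sets $\Sigma(I_\Delta,b) = \Sigma(I_\Delta,mb)$.  This takes the place
of the analysis of visible faces in the textbook proof of Hochster's
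theorem \cite[Section~6.3]{BH}.

Finally, the proof shows which hypotheses matter.  Irreducibility enters
Proposition~\ref{p:bound} only through the fact that $\sqrt{W}$ is prime,
so the bound holds for resolutions by quotients modulo any monomial
ideals with prime radicals.  Normality enters only through
Lemma~\ref{l:vanish}, and hence only in \ref{top} $\Rightarrow$
\ref{ring}.  For an arbitrary affine semigroup without nonzero units,
conditions \ref{top}--\ref{linear} are therefore still equivalent, and
they follow from condition~\ref{ring}.  The converse can then fail, as $I
= 0$ shows for any semigroup ring that is not Cohen--Macaulay.

\begin{thebibliography}{HTT05}
\footnotesize

\bibitem[BBR07]{BBR}
M.~Brun, W.~Bruns, and T.~R\"omer, \emph{Cohomology of partially ordered
sets and local cohomology of section rings}, Adv. Math. \textbf{208}
(2007), 210--235.

\bibitem[BH98]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed.,
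Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University
Press, 1998.

\bibitem[BLR06]{BLR}
W.~Bruns, P.~Li, and T.~R\"omer, \emph{On seminormal monoid rings},
J. Algebra \textbf{302} (2006), 361--386.

\bibitem[ER98]{ER}
J.~A. Eagon and V.~Reiner, \emph{Resolutions of Stanley--Reisner rings
and Alexander duality}, J. Pure Appl. Algebra \textbf{130} (1998),
265--275.

\bibitem[Fuj07a]{Fuj}
O.~Fujino, \emph{Multiplication maps and vanishing theorems for toric
varieties}, Math. Z. \textbf{257} (2007), 631--641.

\bibitem[Fuj07b]{FujPoly}
O.~Fujino, \emph{Vanishing theorems for toric polyhedra},
arXiv:0707.3178.

\bibitem[HTT04]{HTT}
J.~Herzog, Y.~Takayama, and N.~Terai, \emph{On the radical of a monomial
ideal}, arXiv:math/0412140.

\bibitem[Hoc72]{Hoc}
M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings
generated by monomials, and polytopes}, Ann. of Math. (2) \textbf{96}
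(1972), 318--337.

\bibitem[HR76]{HR}
M.~Hochster and J.~L. Roberts, \emph{The purity of the Frobenius and
local cohomology}, Adv. Math. \textbf{21} (1976), 117--172.

\bibitem[IR07]{IR}
B.~Ichim and T.~R\"omer, \emph{On toric face rings}, J. Pure Appl.
Algebra \textbf{210} (2007), 249--266.

\bibitem[Ish88]{Ish}
M.-N. Ishida, \emph{The local cohomology groups of an affine semigroup
ring}, Algebraic geometry and commutative algebra, Vol.~I, Kinokuniya,
Tokyo, 1988, pp.~141--153.

\bibitem[Mil02]{Mil}
E.~Miller, \emph{Cohen--Macaulay quotients of normal semigroup rings via
irreducible resolutions}, Math. Res. Lett. \textbf{9} (2002), 117--128;
arXiv:math/0110096.

\bibitem[Rei76]{Rei}
G.~A. Reisner, \emph{Cohen--Macaulay quotients of polynomial rings}, Adv.
Math. \textbf{21} (1976), 30--49.

\bibitem[Yan01]{YanSheaves}
K.~Yanagawa, \emph{Sheaves on finite posets and modules over normal
semigroup rings}, J. Pure Appl. Algebra \textbf{161} (2001), 341--366.

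\bibitem[Yan05]{YanNotes}
K.~Yanagawa, \emph{Notes on $C$-graded modules over an affine semigroup
ring $K[C]$}, arXiv:math/0506457.

\bibitem[Zee63]{Zee}
E.~C. Zeeman, \emph{Dihomology. III. A generalization of the Poincar\'e
duality for manifolds}, Proc. London Math. Soc. (3) \textbf{13} (1963),
155--183.

\end{thebibliography}

\end{document}
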